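\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{MainThm}{Theorem}
\newtheorem*{MainCor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Growth of the width of words in $d$-generator finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolov and Segal proved that in a $d$-generator finite group every product of $q$th powers is a product of boundedly many $q$th powers. We prove that the best bound is polynomial in $d$ if and only if $q\le 3$, and that it is at least exponential otherwise. More generally, we characterize the words of bounded width whose width grows polynomially. As an application we bound the width of $x^q$ from both sides by orders of restricted Burnside groups.
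\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The \emph{width} of a word $w$ in a finite group $G$ is the least $m$ such that every element of the verbal subgroup $w(G)$ is a product of $m$ values of $w^{\pm1}$. Let $f(w,d)$ be the supremum of this width over all $d$-generator finite groups. It is finite exactly when $w(G)$ is closed in every $d$-generator profinite group $G$. Following work of Mart\'inez--Zelmanov \cite{MZ} and Saxl--Wilson \cite{SW} on simple groups, and of Segal \cite{Seg00} on soluble groups, Nikolov and Segal proved that $f(w,d)$ is finite for the commutator \cite{NS07}, and for the power words $x^q$ and all other non-commutator words \cite{NS11}. It is infinite for some words, by Roman'kov \cite{Rom} and Jaikin-Zapirain \cite{JZ}. The book \cite{Seg09} gives an account of the subject.

For the commutator, the bounds of \cite{NS07,NS12} are polynomial in $d$. For $x^q$, the proofs pass through Zelmanov's solution of the restricted Burnside problem \cite{Z1,Z2}, and they leave open how the width grows with $d$. Jaikin-Zapirain \cite[\S5.1]{JZ} showed that some such input is unavoidable: bounded width of $x^{p^{n+1}}$ implies a positive solution of the restricted Burnside problem in exponent $p^n$. This says nothing about $x^p$, and we know of no earlier result that decides, for instance, whether $x^5$ has polynomial width.

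Our main result is the following gap theorem.

\begin{MainThm}
Let $w$ be a non-trivial word in $k$ variables.
\begin{enumerate}
\item If the finite groups satisfying $w$ are not nilpotent of bounded class, then
\[ f(w,d+1)>\frac{(d-1)\,2^d}{k}\qquad\text{for all } d\ge 2.\]
\item If the finite groups satisfying $w$ are nilpotent of class at most $c$, where $c\ge1$, and $f(w,c+1)$ is finite, then $f(w,d)=O_w(d^{4c})$.
\end{enumerate}
In particular, a non-commutator word has polynomially bounded width if and only if the finite groups satisfying it are nilpotent of bounded class.
\end{MainThm}

The finiteness assumption in (2) is plainly necessary, and it is automatic for non-commutator words by \cite{NS11}. Part (2) is a short deduction from the commutator theorem of Nikolov and Segal. The main new point is part (1). Its proof uses neither the classification of finite simple groups nor Zelmanov's theorem.

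For power words we can say more. Write $f(q,d)=f(x^q,d)$, and let $f_p(q,d)$ be the corresponding supremum over finite $p$-groups. Let $\beta(d,q)$ be the largest order of a $d$-generator finite group of exponent dividing $q$.

\begin{MainCor}
Let $q\ge2$ and $d\ge2$. There is a constant $C$, depending only on $q$, such that the following hold.
\begin{enumerate}
\item The function $f(q,d)$ is bounded by a polynomial in $d$ if $q\le3$. If $q\ge4$, then $f(q,d+1)>(d-1)2^d$.
\item For every prime $p$ dividing $q$,
\[ (d-1)\,\beta(d,q/p)\;<\;f(q,d+1)\;\le\;\beta(d+1,q)^{C}.\]
\item If $q$ is a power of the prime $p$, then
\[ f_p(q,d)\le 7d\,\bigl(\log_p\beta(d+1,q)\bigr)^2
\quad\text{and}\quad
\log\log\beta(d,q)\le C\,\bigl(\log f_p(q,d+1)\bigr)^2 .\]
\item We have $f_2(4,d)=2^{\Theta(d)}$ and $f(6,d)=2^{\Theta(d^3)}$.
\end{enumerate}
\end{MainCor}

The lower bound in (2) makes Jaikin-Zapirain's implication quantitative and extends it to all exponents. It shows that if $q$ has $n\ge2$ prime factors, counted with multiplicity, then $f(q,d+1)$ exceeds a tower of $n-1$ exponentials in $d$. Thus no tower of fixed height bounds the widths of all power words. Part (3) says that in $p$-groups the width of $x^q$ and the logarithm of the Burnside function bound each other quasi-polynomially, up to a shift in $d$.

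We do not close the gap in (2) in general. For $q=6$ the lower bound is correct up to a power, by (4). For $q=4$ and arbitrary finite groups, our bounds are exponential and doubly exponential.

\subsection*{Strategy}

Consider a semidirect product $M\rtimes Q$ with $M$ abelian, and a product of $m$ values of $w$. Once the images of all the variables in $Q$ are fixed, the product depends linearly on their components in $M$. Its own component lies in $\fa M$, where $\fa$ is a right ideal generated by $mk$ translates of Fox derivatives of $w$. The verbal subgroup, on the other hand, contains $JM$, where $J$ is the two-sided ideal generated by all such derivatives.

We compare $\fa$ and $J$ in the group algebra of a free group of rank $d$. By Lewin's form of the Schreier formula \cite{Lew}, a right ideal of finite codimension $D$ needs $(d-1)D+1$ generators. So if $J$ has codimension at least $D$ and $mk\le (d-1)D$, then $\fa$ has infinite codimension. A recursion of Golod--Shafarevich type \cite{GS} makes this uniform in $\fa$. At level $n$ of a suitable filtration, $\fa$ has codimension at least a constant times $\rho^n$, for some $\rho\ge2$. At the same level $J$ has codimension $o(\rho^n)$, and $\log|Q|=O(\rho^n/n)$, because free Lie algebras grow more slowly than free associative algebras. There are then too few subspaces $\fa M$ to cover $JM$. Linearizing a word map and comparing dimensions is also the approach of \cite{JZ} to verbal subgroups of pro-$p$ groups. The additional ingredient here is the threshold $(d-1)D$.

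It remains to find large finite quotients of the group algebra in which $J$ vanishes. We call these null algebras, and we construct one of dimension at least $2^d$ from any failure of bounded nilpotency. For $x^p$ with $p\ge5$, this failure is a theorem of Bachmuth--Mochizuki--Walkup \cite{BMW} and Razmyslov \cite{Raz}.

\subsection*{Outline}

In \S\ref{Null} we construct null algebras. In \S\ref{Lower} we prove that their dimensions bound the width from below. In \S\ref{Upper} we recall the results of Nikolov and Segal that we need and prove the upper bounds. The theorem and the corollary are proved in \S\ref{Main}, which ends with two examples.

\subsection*{Notation and conventions}

Throughout, $w$ is a non-trivial word in $k$ variables and $p$ is a prime. A \emph{$w$-value} in a group $G$ is an element $w(\bx)^{\pm1}$ with $\bx\in G\times\dots\times G$. We say that $G$ \emph{satisfies} $w$ if $w(G)=1$. A \emph{non-commutator word} is one in which some variable has non-zero exponent sum. We write $G^q$ for the subgroup generated by the $q$th powers, $G'$ for the derived subgroup and $\gamma_n(G)$ for the lower central series. We set $[a,b]=aba^{-1}b^{-1}$. A $d$-generator group is one generated by at most $d$ elements.

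An \emph{abelian normal section} of $G$ is an abelian quotient of two normal subgroups of $G$. We write it additively and regard it as a left $\Z[G]$-module by conjugation. We let $F$ be the free group on $g_1,\dots,g_d$, where $d\ge2$, and $I$ the augmentation ideal of $\Z[F]$.

\section{Null algebras}\label{Null}

In the first subsection we linearize the word map and define null algebras. In the second we construct large ones. In the last we show that, in prime power exponent, null algebras control the order of the restricted Burnside group.

\subsection{Derivatives}

\subsubsection{}\label{Jdef}
Let $\partial_1w,\dots,\partial_kw$ be the Fox derivatives of $w$ \cite{Fox}. For a $k$-tuple $\bx$ of elements of a group $E$, they give elements $\partial_iw(\bx)\in\Z[E]$, and
\begin{equation}\label{fundamental}
w(\bx)-1=\sum_i\partial_iw(\bx)\,(x_i-1).
\end{equation}
If $a_1,\dots,a_k$ lie in an abelian normal subgroup of $E$, then induction on the length of $w$ gives
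\begin{equation}\label{linear}
w(a_1x_1,\dots,a_kx_k)=\Bigl(\sum_i\partial_iw(\bx)\,a_i\Bigr)\cdot w(\bx).
\end{equation}
We also have $\partial_i(w^{-1})=-w^{-1}\partial_iw$. The derivative of $x^q$ is $N(x)=1+x+\dots+x^{q-1}$.

Let $J$ be the right ideal of $\Z[F]$ generated by all the $\partial_iw(\bx)$, with $\bx$ a $k$-tuple in $F$. Every endomorphism of $F$ maps $J$ into itself. Applying this to inner automorphisms shows that $J$ is two-sided. We also write $J$ for its image in $\F_p[F]$. A \emph{null algebra} for $w$ is a finite-dimensional quotient algebra of $\F_p[F]/J$, for some prime $p$.

\begin{lem}\label{sections}
Let $E$ be a group satisfying $w$, let $M$ be an abelian normal section of $E$, and let $F$ act on $M$ through any homomorphism $F\to E$. Then $JM=0$.
\end{lem}

\begin{proof}
Passing to a quotient of $E$, we may assume that $M$ is a subgroup. Now apply \eqref{linear} with all but one of the $a_i$ trivial.
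\end{proof}

\subsection{Large null algebras}

\begin{prop}\label{large}
If the finite groups satisfying $w$ are not nilpotent of bounded class, then $w$ has a null algebra of dimension at least $2^d$.
\end{prop}

\begin{proof}
Suppose first that some finite group satisfying $w$ is not nilpotent. By Schmidt's description of minimal non-nilpotent groups, it has a section $V\rtimes C_\ell$, where $\ell\ne p$ are primes and $V$ is a non-trivial simple $\F_p[C_\ell]$-module. The algebra $\F_p[F/F'F^\ell]$ is semisimple, and each of its simple modules is a summand of the pullback of $V$ along some homomorphism $F\to C_\ell$. By \ref{sections} it is a null algebra. Its dimension is $\ell^d$.

Otherwise there is a finite nilpotent group $E$ of class greater than $2d$ that satisfies $w$. For $S\subseteq\{1,\dots,d\}$ set $e_S=\prod_{i\in S}(g_i-1)$, with the factors in increasing order. Write $e=e_{\{1,\dots,d\}}$ and $A=\Z[F]/(J+I^{d+1})$.

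We claim that $e\ne0$ in $A$. Suppose that $e\in J+I^{d+1}$. Let $M=\gamma_{d+1}(E)/\gamma_{2d+2}(E)$, and let $I_E$ be the augmentation ideal of $\Z[E]$. Applying all homomorphisms $F\to E$ and using \ref{sections}, we get $I_E^dM\subseteq I_E^{d+1}M$. Since $E$ is nilpotent, $I_E^dM=0$. This says that $\gamma_{2d+1}(E)=\gamma_{2d+2}(E)$, which contradicts the choice of $E$.

Let $\delta_i$ be the endomorphism of $A$ that sends $g_i$ to $1$ and fixes the other generators. The $\delta_i$ are commuting idempotents. Hence $A=\bigoplus_SA_S$ as an abelian group, where $A_S$ is the image of $\prod_{i\in S}(1-\delta_i)\prod_{i\notin S}\delta_i$. The summand $A_S$ is spanned by the monomials of degree at most $d$ in the $g_i-1$ that involve exactly the indices in $S$. In particular, $A_{\{1,\dots,d\}}$ is spanned by the images of $e$ under permutations of the generators. It is a non-zero finitely generated abelian group, so its reduction modulo some prime $p$ is non-zero. Permutations of the generators induce automorphisms of $A/pA$, so $e\ne0$ in $A/pA$.

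Each $e_S$ is carried by such a permutation to an initial subproduct of $e$, and is therefore non-zero in $A/pA$. The $e_S$ lie in distinct summands. So the null algebra $A/pA$ has dimension at least $2^d$.
\end{proof}

\begin{lem}\label{groupalgebra}
Let $p$ divide $q$, and let $B$ be a $d$-generator finite group of exponent dividing $q/p$. Then $\F_p[B]$ is a null algebra for $x^q$.
\end{lem}

\begin{proof}
For $x\in B$ we have $N(x)=p(1+x+\dots+x^{q/p-1})=0$.
\end{proof}

\subsection{Groups of prime power exponent}

\begin{lem}\label{order}
Let $q=p^e$, and suppose that every null algebra for $x^q$ has dimension at most $\lambda$, where $\lambda\ge1$ is an integer. Then every $d$-generator finite group $B$ of exponent dividing $q$ satisfies
\[ \log_p|B|\le(1+ed\lambda)^{1+\log_2(2e\lambda)}.\]
\end{lem}

\begin{proof}
Write $\gamma_n=\gamma_n(B)$ and $M=\gamma_n/\gamma_{2n}$, and fix a surjection $F\to B$. By \ref{sections}, $\F_p[F]$ acts on each of the $e$ layers $p^iM/p^{i+1}M$ through a null algebra. The image of $I$ in this algebra is nilpotent, so $I^\lambda$ kills each layer. Thus $\gamma_{n+e\lambda}\le\gamma_{2n}$. Taking $n=e\lambda+1$ gives $\gamma_{2e\lambda+1}=1$.

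Put $l_n=\log_p|B:\gamma_n|$, so that $l_2\le ed$. For $n\ge2$ the group $\gamma_n/\gamma_{n+1}$ is generated by $dl_n$ commutators, and these generate $M$ as a module. Each layer of $M$ therefore has dimension at most $dl_n\lambda$, and $l_{2n}\le(1+ed\lambda)l_n$. It follows that $l_{2^j}\le(1+ed\lambda)^j$. Now take the least $j$ with $2^j>2e\lambda$.
\end{proof}

\section{The lower bound}\label{Lower}

In this section we turn a null algebra into a finite group in which $w$ has large width. The first subsection shows that a right ideal with few generators is small. The second shows that $J$ is large and that the relevant quotients of $F$ are small. The last compares the three estimates.

Throughout the section we fix a non-zero null algebra $\Lambda$ for $w$, of characteristic $p$ and dimension $D$. Let $R$ be the kernel of $F\to\Lambda^\times$ and set $t=|F:R|$. Then $R$ is free of rank
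\[ \rho=(d-1)t+1\ge2 .\]
Let $I_R$ be the augmentation ideal of $\F_p[R]$ and let $\fr=\F_p[F]I_R$. This is a two-sided ideal, and $\fr^n=\F_p[F]I_R^n$. By the Magnus expansion, $\F_p[R]/I_R^n$ is the free associative algebra on $\rho$ letters, truncated in degree $n$. The quotient $\F_p[F]/\fr^n$ is free of rank $t$ over it. All codimensions are taken in $\F_p[F]$.

\subsection{Right ideals}

\begin{lem}\label{schreier}
If $\fb$ is a right ideal of finite codimension $c$, then $\dim\fb/\fb\fr=t+(\rho-1)c$.
\end{lem}

\begin{proof}
This follows from \cite{Lew}, but we give the argument. Let $V=\F_p[F]/\fb$. Since $\F_p[F]$ is free over $\F_p[R]$, there is an exact sequence
\[ 0\longrightarrow H_1(R,V)\longrightarrow\fb/\fb\fr\longrightarrow\F_p[F]/\fr\longrightarrow H_0(R,V)\longrightarrow0 .\]
The homology of the free group $R$ is computed by a two-term complex $V^{\oplus\rho}\to V$. So $\dim H_1(R,V)-\dim H_0(R,V)=(\rho-1)c$, and the lemma follows.
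\end{proof}

\begin{prop}\label{onesided}
Let $\fa\subseteq J$ be a right ideal of $\F_p[F]$ generated by $s$ elements, where $1\le s\le(d-1)D$. Then for all $n\ge1$,
\[ \codim(\fa+\fr^n)\ge\frac{\rho^{\,n-1}}{d-1}.\]
\end{prop}

\begin{proof}
Put $\fb_n=\fa+\fr^n$ and $c_n=\codim\fb_n$. Both $\fa$ and $\fr$ vanish in $\Lambda$, so $c_1\ge D$. We have $\fb_{n+1}=\fa+\fb_n\fr$. The image of $\fa$ in $\fb_n/\fb_n\fr$ is an $\F_p[F/R]$-module with $s$ generators, so its dimension is at most $st$. By \ref{schreier},
\[ c_{n+1}\ge c_n+t+(\rho-1)c_n-st=\rho c_n-(s-1)t .\]
Set $c_*=(s-1)/(d-1)$. Since $\rho-1=(d-1)t$, the inequality reads $c_{n+1}-c_*\ge\rho(c_n-c_*)$. Finally, $c_*\ge0$ and $c_1-c_*\ge1/(d-1)$.
\end{proof}

\subsection{Two-sided ideals and dimension subgroups}

\begin{lem}\label{twosided}
We have $\codim(J+\fr^n)=o(\rho^n)$ as $n\to\infty$.
\end{lem}

\begin{proof}
The group $R$ contains a free group of rank $k$, so there is a $k$-tuple $\bx$ in $R$ with $u=w(\bx)\ne1$. By \eqref{fundamental}, $u-1$ lies in the two-sided ideal $J\cap\F_p[R]$ of $\F_p[R]$. Its Magnus expansion is non-zero, because $R$ is residually a finite $p$-group.

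Order the monomials by degree and then lexicographically. Let $\mu$ be the least monomial occurring in $u-1$, and let $h\ge1$ be its degree. Modulo $J\cap\F_p[R]$ and $I_R^n$, a monomial that contains $\mu$ as a subword is a linear combination of larger monomials. So the quotient of $\F_p[R]$ by these two ideals is spanned by the monomials of degree less than $n$ that avoid $\mu$. Cutting a monomial into blocks of length $h$, we see that there are at most $n\rho^h(\rho^h-1)^{n/h}$ of them. The codimension of $J+\fr^n$ is at most $t$ times this number, which is $o(\rho^n)$.
\end{proof}

\begin{lem}\label{dimsub}
Let $R_n=R\cap(1+I_R^n)$. Then $R_n$ is normal in $F$, the group $R/R_n$ is a finite $p$-group, and $\log_p|F:R_n|=O(\rho^n/n)$.
\end{lem}

\begin{proof}
The $R_n$ are the mod $p$ dimension subgroups of $R$, and they are characteristic in $R$. By the theorems of Jennings and Lazard \cite[Chapters 11 and 12]{DDMS}, $R_j/R_{j+1}$ is elementary abelian and is generated by the $p^i$th powers of the basic commutators of weight $j/p^i$, for $p^i$ dividing $j$. By Witt's formula there are at most $\rho^l/l$ basic commutators of weight $l$. So $\dim R_j/R_{j+1}=O(\rho^j/j)$, and we sum over $j<n$.
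\end{proof}

\subsection{Counting products of values}

\begin{thm}\label{key}
There is a $(d+1)$-generator finite group in which $w$ has width greater than $(d-1)D/k$. If the image of $F$ in $\Lambda^\times$ is a $p$-group, then there is a $p$-group with this property.
\end{thm}

\begin{proof}
For $n\ge1$ set
\[ M=\F_p[F]/\fr^n,\qquad Q=F/R_n,\qquad G=M\rtimes Q,\]
where $Q$ acts by left multiplication. The finite group $G$ is generated by $1\in M$ and the images of $g_1,\dots,g_d$. It is a $p$-group if $F/R$ is one.

By \eqref{linear}, $\partial_iw(\bx)a\in w(G)$ for all $a\in M$ and all $k$-tuples $\bx$ in $Q$. So $JM\subseteq w(G)$, and \ref{twosided} gives
\begin{equation}\label{big}
\log_p|JM|=\dim M-o(\rho^n).
\end{equation}

Let $m=\lfloor(d-1)D/k\rfloor$. It is enough to show that, for large $n$, some element of $JM$ is not a product of $m$ $w$-values. If $m=0$ this follows from \eqref{big}, so assume that $m\ge1$. Consider a product
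\[ \prod_{j=1}^m w(a_{j1}x_{j1},\dots,a_{jk}x_{jk})^{\varepsilon_j},\qquad a_{ji}\in M,\quad x_{ji}\in Q,\quad\varepsilon_j=\pm1 .\]
Fix the $x_{ji}$ and the $\varepsilon_j$, and lift the $x_{ji}$ to $F$. Apply \eqref{linear} to $w$ and to $w^{-1}$, and move the elements of $M$ to the left. The $M$-component of the product becomes
\[ \sum_{j,i}\varepsilon_j\,y_j\,\partial_iw(\bx_j)\,a_{ji},\]
where the $y_j\in F$ do not depend on the $a_{ji}$. It therefore lies in $\fa M$, where $\fa\subseteq J$ is the right ideal generated by the $mk$ elements $y_j\partial_iw(\bx_j)$. By \ref{onesided}, the subspace $\fa M=(\fa+\fr^n)/\fr^n$ has dimension at most $\dim M-\rho^{n-1}/(d-1)$.

There are $(2|Q|^k)^m$ choices for the $x_{ji}$ and the $\varepsilon_j$. Let $P$ be the set of elements of $M$ that are products of $m$ $w$-values. Then \ref{dimsub} gives
\[ \log_p|P|\le\dim M-\frac{\rho^{\,n-1}}{d-1}+O(\rho^n/n).\]
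Comparing with \eqref{big}, we find that $|P|<|JM|$ for large $n$.
\end{proof}

\section{Upper bounds}\label{Upper}

The first subsection recalls four results of Nikolov and Segal, which depend on the classification of finite simple groups, and records three elementary lemmas. The second bounds $f(q,d)$ by a power of $\beta(d,q)$. The third gives an exponentially better bound in $p$-groups, and does not use the results of Nikolov and Segal.

\subsection{Commutators}

For a finite group $W$, let $W_0$ be the intersection of the centralizers of those chief factors of $W$ that are non-abelian simple groups. If there are none, $W_0=W$.

\begin{thm}[Nikolov--Segal]\label{NS}
Let $W$ be an $n$-generator finite group and $H$ a normal subgroup of $W$.
\begin{enumerate}
\item If $w$ is a non-commutator word, then $f(w,n)$ is finite.
\item Every element of $[H,W]$ is a product of $O(n^4)$ commutators $[h,y]$ with $h\in H$ and $y\in W$.
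\item Suppose that $H\le W_0$. Let $Y=Y^{-1}$ be a subset of $W$ of size $r$ with $H\langle Y\rangle=W'\langle Y\rangle=W$. Then every element of $[H,W]$ is a product of $O(r^7n^6)$ commutators $[h,y]$ with $h\in H$ and $y\in Y$.
\item There are $m(q)$ and $C(q)$ such that, if $L$ is a finite quasisimple group with $|L/Z(L)|>C(q)$, then every element of $L$ is a product of $m(q)$ $q$th powers.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1), (2) and (3) are Theorems 1.4, 1.2 and 1.3 of \cite{NS12}, respectively. Part (4) is a special case of \cite[Proposition 2]{NS11}.
\end{proof}

\begin{lem}\label{lcs}
Let $H$ be an $n$-generator finite group. Let $X_1\subseteq H$ be closed under conjugation and inversion, and suppose that every element of $H$ is a product of at most $s$ elements of $X_1$. Set $X_{j+1}=\{[x,y]^{\pm1}:x\in X_j,\ y\in X_1\}$. Then every element of $\gamma_{c+1}(H)$ is a product of $O_c(n^{4c}s^{c+1})$ elements of $X_{c+1}$.
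\end{lem}

\begin{proof}
Each $X_j$ is closed under conjugation. So the commutator of a product of $a$ elements of $X_j$ with a product of $s$ elements of $X_1$ is a product of $as$ elements of $X_{j+1}$. The lemma follows by induction on $c$ from part (2) of \ref{NS}.
\end{proof}

The next lemma is a standard use of deletions of generators, cf.\ \cite[\S33]{Neu}.

\begin{lem}\label{deletion}
Let $G$ be a $d$-generator finite group and $c\ge1$. Modulo $\gamma_{c+1}(G)$, every element of $w(G)$ is a product of $d^cf(w,c)$ $w$-values.
\end{lem}

\begin{proof}
For $S\subseteq\{1,\dots,d\}$, let $\pi_S$ be the retraction of $F$ onto $F_S=\langle g_i:i\in S\rangle$ that kills the other generators. Lift the given element to $z\in w(F)$. Run through the non-empty sets $S$ with $|S|\le c$, and at each step replace $z$ by $\pi_S(z)^{-1}z$. There are at most $d^c$ steps, and each removes a factor in $w(F_S)$. The image of that factor in $G$ is a product of $f(w,c)$ $w$-values.

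After the step for $S$ we have $\pi_S(z)=1$. This persists through the later steps, since the retractions commute. At the end, the Magnus expansion of $z-1$ has no monomial of degree at most $c$, so $z\in\gamma_{c+1}(F)$.
\end{proof}

\begin{lem}\label{chain}
Let $K$ be a finite nilpotent group of exponent dividing $q$, generated by a subset $X$ that is closed under conjugation. Then every element of $K$ is a product of at most $q\log_2|K|$ elements of $X$.
\end{lem}

\begin{proof}
Let $H<K$ be a proper subgroup generated by elements of $X$. Choose a chain $H=H_0\lhd H_1\lhd\dots\lhd H_l=K$, and let $j$ be least such that $H_j$ contains an element $x$ of $X\smallsetminus H$. Then $H=\langle H_{j-1}\cap X\rangle$ is normal in $H_j$, so $\langle x\rangle H$ is a subgroup. Starting from the trivial group, we obtain $K=\langle x_s\rangle\cdots\langle x_1\rangle$ with $x_i\in X$ and $s\le\log_2|K|$.
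\end{proof}

\subsection{Powers in finite groups}

The proof below follows the plan of \cite[\S5.3]{NS12} and keeps track of the bounds. The simple groups of exponent dividing $q$ need a separate argument to keep these bounds polynomial.

\begin{prop}\label{polybeta}
For $q\ge2$ we have $f(q,d)\le\beta(d,q)^{O_q(1)}$.
\end{prop}

\begin{proof}
Let $G$ be a $d$-generator finite group, $W=G^q$, $\beta=\beta(d,q)$ and $n=d\beta$. By the Schreier formula, $W$ is an $n$-generator group. Call a subgroup \emph{short} if each of its elements is a product of $n^{O_q(1)}$ $q$th powers of elements of $G$. As $d\le\beta$, it is enough to show that $W$ is short.

\emph{Step 1. The group $W$ is short modulo $W'$.} Every element of $W^qW'/W'$ is a $q$th power. The group $W/W^qW'$ has order at most $q^n$, and we apply \ref{chain} to it.

\emph{Step 2. If $W$ is short modulo $W_0$, then $[W_0,W]$ is short.} Write each of $n$ generators of $W$ as a product of $n^{O_q(1)}$ $q$th powers, once modulo $W_0$ and once modulo $W'$. Let $Y$ consist of the $q$th powers that occur and their inverses. Apply part (3) of \ref{NS} with $H=W_0$, and note that $[h,y]$ is a product of two $q$th powers for $y\in Y$.

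If $W$ is soluble then $W_0=W$, and Steps 1 and 2 show that $W$ is short. In general, let $P$ be the last term of the derived series of $W$. The soluble case, applied to $G/P$, shows that $W$ is short modulo $P$.

\emph{Step 3. The group $P$ is short modulo $[W_0,W]$.} The group $W/W_0$ embeds in the product of the groups $\Aut(T)$, where $T$ runs over the non-abelian simple chief factors of $W$. Outer automorphism groups of simple groups are soluble, so the image of $P$ is a subdirect product of these $T$. It is thus a direct product of simple groups, each normal in $W/W_0$. We now work in $G/[W_0,W]$, where the image of $W_0$ is central in that of $W$. There $P$ is a central product of quasisimple groups $L_j$, each normalized by $W$. Put $T_j=L_j/Z(L_j)$.

Suppose that the exponent of $T_j$ does not divide $q$. Then $L_j^q=L_j$, and every element of $L_j$ is a product of $O_q(1)$ $q$th powers of elements of $L_j$. This follows from part (4) of \ref{NS}, which excludes only finitely many quasisimple groups. Since the $L_j$ commute, the same bound holds in the product of all such $L_j$.

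The remaining $L_j$ have order $O_q(1)$, again by part (4) of \ref{NS}. For each of them let $U_j$ be the kernel of $N_G(L_j)\to\Aut(T_j)$, so that $|G:U_j|=O_q(\beta)$. The groups $W\cap U_j$ are distinct, and they are kernels of homomorphisms from $W$ to groups of order $O_q(1)$. So there are at most $2^{O_q(n)}$ such indices $j$.

Since $W\not\le U_j$, there is $x\in G$ with $x^q\notin U_j$. The same holds for every element of $G$ that acts as $x$ does on the cosets $x^iU_j$, $0\le i<q$. The proportion of such elements is at least $|G:U_j|^{-q}$. Choosing elements at random, we find a set $Y$ of $n^{O_q(1)}$ $q$th powers such that each remaining $T_j$ is acted on non-trivially by some $y\in Y$. Assign one such $y$ to each $j$.

The commutators $[a,y]$ with $a\in L_j$ generate a non-central normal subgroup of $L_j$, which must be $L_j$. So each element of $L_j$ is a product of at most $|L_j|$ of them. For $a_j\in L_j$ we have $[\prod_ja_j,y]=\prod_j[a_j,y]$. Hence every element of the product of the $L_j$ assigned to $y$ is a product of $O_q(1)$ $q$th powers. Summing over $y\in Y$ completes Step 3.

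We now know that $W$ is short modulo $[W_0,W]$, and in particular modulo $W_0$. Step 2 finishes the proof.
\end{proof}

\subsection{Powers in $p$-groups}

\begin{prop}\label{pgroups}
If $q>1$ is a power of $p$, then $f_p(q,d)\le7d\,(\log_p\beta(d+1,q))^2$.
\end{prop}

\begin{proof}
Let $G$ be a finite $p$-group generated by $g_1,\dots,g_d$. Put $W=G^q$ and $B=G/W$. Let $\mathcal J$ be the right ideal of the local ring $\Z_p[B]$ generated by the $N(x)$ with $x\in B$. It is two-sided and contains $N(1)=q$. Write $|B|=p^b$ and $|\Z_p[B]/\mathcal J|=p^l$, and note that $l\ge1$. The group $(\Z_p[B]/\mathcal J)\rtimes B$ has $d+1$ generators and exponent dividing $q$, so
\begin{equation}\label{bl}
b+l\le\log_p\beta(d+1,q).
\end{equation}

Suppose that a right ideal has $\nu$ generators, and consider a right ideal of index $p$ in it. We can choose the generators so that all but one, say $a$, lie in the smaller ideal. That ideal is then generated by the other $\nu-1$, together with $pa$ and the $a(g_i-1)$. By induction, $\mathcal J$ has $1+dl$ generators. By Nakayama's lemma it is generated by $N(x_1),\dots,N(x_s)$, for some $x_i\in G$ and $s\le1+dl$.

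The same induction applies to normal subgroups of $G$, with $a^p$ and $[a,g_i]$ in place of $pa$ and $a(g_i-1)$. It shows that $W$ is the normal closure of $d(b+1)$ elements. These can be taken to be $q$th powers, because the $q$th powers span $W/[W,G]W^p$. Call them $r_1,r_2,\dots$.

Choose $T\subseteq G$ with $|T|\le l$ whose image spans $\Z_p[B]/\mathcal J$. Let $u_1,\dots,u_h$ be the conjugates $\tau r_i\tau^{-1}$ with $\tau\in T$. They are $q$th powers, and $h\le dl(b+1)$.

Let $A_j=\gamma_j(W)/\gamma_{j+1}(W)$, a $\Z_p[B]$-module. As a module, $A_1$ is generated by the $r_i$, and $A_{j+1}$ by the commutators $[a,r_i]$ with $a\in A_j$. Since $T$ and $\mathcal J$ together span $\Z_p[B]$, we get
\begin{equation}\label{layers}
A_1=\sum_{i\le s}N(x_i)A_1+\sum_{i\le h}\Z u_i,
\qquad
A_{j+1}=\sum_{i\le s}N(x_i)A_{j+1}+\sum_{i\le h}[A_j,u_i]\quad(j\ge1).
\end{equation}

We claim that every $z\in W$ has the form
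\begin{equation}\label{form}
z=\prod_{i\le h}u_i^{e_i}\cdot\prod_{i\le s}(a_ix_i)^qx_i^{-q}\cdot\prod_{i\le h}[b_i,u_i],
\qquad e_i\in\Z,\quad a_i,b_i\in W .
\end{equation}
Modulo $\gamma_2(W)$ this follows from \eqref{linear} and the first equality in \eqref{layers}. Suppose that \eqref{form} holds modulo $\gamma_{j+1}(W)$. Replace $a_i$ by $a_i'a_i$ and $b_i$ by $b_i'b_i$, where $a_i'\in\gamma_{j+1}(W)$ and $b_i'\in\gamma_j(W)$. All the factors in \eqref{form} lie in $W$, which centralizes $A_{j+1}$. So, modulo $\gamma_{j+2}(W)$, the right side is multiplied by
\[ \sum_iN(x_i)a_i'+\sum_i[b_i',u_i].\]
By \eqref{layers} this can be any element of $A_{j+1}$. The claim follows by induction.

The right side of \eqref{form} is a product of $3h+2s\le3dl(b+1)+2dl+2$ $q$th powers. The proposition now follows from \eqref{bl}.
\end{proof}

\section{The Main Theorem}\label{Main}

We first deduce the theorem from the introduction. We then prove the corollary and give two examples.

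\subsection{Proof of the main theorem}

Part (1) follows from \ref{large} and \ref{key}.

For part (2), let $G$ be a $d$-generator finite group. By \ref{deletion}, every element of $w(G)$ is a product of $d^cf(w,c+1)$ $w$-values and an element of $\gamma_{c+1}(G)$. Apply \ref{lcs} with $H=X_1=G$. It writes each element of $\gamma_{c+1}(G)$ as a product of $O_c(d^{4c})$ elements, each lying in $\gamma_{c+1}(K)$ for some $(c+1)$-generator subgroup $K$ of $G$. The group $K/w(K)$ has class at most $c$, so $\gamma_{c+1}(K)\le w(K)$. Each of these elements is therefore a product of $f(w,c+1)$ $w$-values.

The last assertion follows from the two parts and part (1) of \ref{NS}. \qed

\subsection{An application to power words}

\subsubsection{Proof of parts \textup{(1)}, \textup{(2)} and \textup{(3)} of the corollary}

Groups of exponent $2$ are abelian, and groups of exponent $3$ have class at most $3$ \cite{LW}. If $q\ge5$ is prime, there is a locally finite group of exponent $q$ that is not soluble \cite{BMW,Raz}; see also \cite[Chapter 4]{VL}. Its finite subgroups have unbounded class. So the main theorem gives (1) for prime $q$.

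Part (2) follows from \ref{groupalgebra}, \ref{key} and \ref{polybeta}. It gives (1) for composite $q$, since then $\beta(d,q/p)\ge2^d$. It also gives the tower mentioned in the introduction. Indeed, if $F/R$ is finite of exponent dividing $q/p$, then $F/R'R^p$ has exponent dividing $q$. The Schreier formula then shows that $\beta(d,q)\ge2^{\beta(d,q/p)}$.

The first inequality in (3) is \ref{pgroups}. For the second, let $q=p^e$. A non-zero null algebra for $x^q$ has characteristic $p$, since $N(1)=q$. By \eqref{fundamental}, the image of $F$ in its unit group is a $p$-group. So \ref{key} shows that its dimension is less than $\phi/(d-1)$, where $\phi=f_p(q,d+1)$. As $\F_p$ is a null algebra, $\phi\ge d\ge2$. We may therefore apply \ref{order} with $d\lambda\le2\phi$, and this gives $\log\log\beta(d,q)=O_q((\log\phi)^2)$. \qed

\subsubsection{Proof of part \textup{(4)} of the corollary}

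Applying \ref{key} to the null algebra $\F_2[F/F^2]$ gives $f_2(4,d+1)>(d-1)2^d$. Mann \cite{Mann} proved that $\log_2\beta(d,4)=O((4+2\sqrt2)^d)$, so \ref{pgroups} gives $f_2(4,d)\le2^{O(d)}$.

By \cite{LW} we have $\beta(d,3)=3^{d+\binom d2+\binom d3}$. The lower bound for $f(6,d)$ is then part (2) with $p=2$.

For the upper bound we use the non-commutator word $v=[x^2,y^3]z^6$. A finite group satisfying $v$ has exponent dividing $6$, and its $2$-elements commute with its $3$-elements. It is therefore the direct product of a group of exponent dividing $2$ and a group of exponent dividing $3$. By the main theorem, $f(v,d)$ is bounded by a polynomial in $d$.

A finite group $E$ of exponent dividing $6$ is soluble, with $2$-length and $3$-length at most one \cite{HH}. So $E/O_2(E)$ has a normal Sylow $3$-subgroup, which contains all squares. Likewise $E/O_3(E)$ has a normal Sylow $2$-subgroup, which contains all cubes. The group $v(E)$ embeds in the product of these two Sylow subgroups, and so it has class at most $3$. Hence
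\begin{equation}\label{six}
\gamma_4(v(K))\le K^6\qquad\text{for every finite group }K.
\end{equation}

Now let $G$ be a $d$-generator finite group and $H=v(G)$. Then $G^6\le H$, and $H$ has $n=d\,2^d\beta(d,3)$ generators. Apply \ref{lcs} to $H$ with $c=3$, taking $X_1$ to be the set of $v$-values in $G$. Each element of $X_4$ lies in $\gamma_4(v(K))$ for some $12$-generator subgroup $K$ of $G$. By \eqref{six} it is a product of $f(6,12)$ sixth powers. So every element of $\gamma_4(H)$ is a product of $n^{O(1)}$ sixth powers.

Modulo $\gamma_4(H)$, the same holds for the elements of $H^6$, by \ref{deletion}. Finally, $H/H^6\gamma_4(H)$ is nilpotent of exponent dividing $6$ and of order at most $6^{n+n^2+n^3}$, and we apply \ref{chain} to the image of $G^6$ in it. Altogether $f(6,d)\le n^{O(1)}=2^{O(d^3)}$. \qed

\subsubsection{Two examples}

Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_d$ over $\F_3$, modulo the terms of degree at least $3$, and send $g_i$ to $1+e_i$. Every element of $\Lambda$ without constant term has square zero. Since $1+x+x^2=(x-1)^2$ in characteristic $3$, $\Lambda$ is a null algebra for $x^3$. Its dimension is $1+d+\binom d2$, so \ref{key} gives
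\[ f_3(3,d+1)\ge\tfrac12(d^3+d).\]
The width of $x^3$, although polynomial, is thus at least cubic.

The wreath product $C_2\wr(C_2\times\dots\times C_2)$, with $r$ factors in the acting group, has class $r+1$. It satisfies the third Engel word, because $(y-1)^2$ kills the base group for every $y$. By the main theorem, the $n$th Engel word $w_n$ has $f(w_n,d+1)>(d-1)2^{d-1}$ for all $n\ge3$ and $d\ge2$.

\end{document}
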